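# Short proofs of the structure theorems for Białynicki-Birula decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Gonzales and Lowen on smooth complete $\mathbb G_m$-varieties with finitely many fixed points: the criteria for the Białynicki-Birula decomposition to be filterable and to be a stratification, the classification in the toric case, and the equivariant rigidity of cell closures. The general results rest on one application of Nakayama's lemma, which replaces a degeneration of orbits by equivariant blowups. The toric classification is proved directly on the polytope, without structure theorems for simple polytopes or generalized Bott towers.

**Contents.** 1. Introduction · 2. Notation · 3. The orbit graph · 4. Filterability · 5. Stratifications · 6. Rigidity

## 1. Introduction

Let $\mathbb G_m$ act on a smooth complete variety $X$ with finitely many fixed points. In [BB73], Białynicki-Birula attached to each fixed point $p$ the *positive* and *negative cells*

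$$X_p^+=\Big\{x \;\Big|\; \lim_{t\to0}t\cdot x=p\Big\},\qquad X_p^-=\Big\{x \;\Big|\; \lim_{t\to\infty}t\cdot x=p\Big\}.$$

The cells of either sign partition $X$. By *the decomposition* we mean the positive one.

**Theorem** ([BB73, Theorems 4.1 and 4.4]). *The sets $X_p^\pm$ are locally closed and isomorphic to affine spaces. The weights of $T_pX$ are nonzero, and $\dim X_p^++\dim X_p^-=\dim X$.*

A total order on the fixed points is *filtering* if $\bigcup_{p\le q}X_p^+$ is closed for every $q$. The decomposition is *filterable* if there is such an order, as there is when $X$ is projective [BB76]. It is a *stratification* if the closure of every cell is a union of cells.

Gonzales and Lowen [GL] characterized both properties and drew consequences for toric varieties and equivariant cycles. Their main results are the statements A–G below, whose lettering we keep. We prove all of them in their original generality, using no result of [GL]. We do not treat their examples of non-convex cell closures.

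For distinct fixed points, write $p\to q$ if $X_p^-$ meets $X_q^+$. These arrows form the *orbit graph* $\Gamma_X$.

**Theorem A** (4.1). *The decomposition is filterable exactly when $\Gamma_X$ is acyclic.*

**Corollary B** (4.2). *Filterability is unaffected by reversing the action.*

**Theorem C** (5.1). *The decomposition is a stratification exactly when every arrow $p\to q$ satisfies $\dim X_p^-+\dim X_q^+>\dim X$.*

**Corollary D** (5.2). *Being a stratification is unaffected by reversing the action.*

A version of Corollary D for polytopes was found independently by Michałek, Monin and Wang [MMW].

In [GL], the hard directions of Theorems A and C depend on a global statement: every fixed point of a complete $\mathbb G_m$-variety with finite fixed locus lies on a chain of orbits joining the two limits of a general orbit [GL, Theorem 4.4]. Its proof chooses a curve $C$ through the point, resolves a rational map on $\mathbb P^1\times C$ by blowups, shows that these are equivariant, and follows a fibre through three types of blowup.

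We avoid this construction. Under the hypothesis of either theorem the graph is acyclic, so it is enough to find one arrow at a time. That is a local question, and Nakayama's lemma answers it (Lemma 3.1).

Now let $X$ be the toric variety of a smooth lattice polytope $P$. A cocharacter is *admissible* if the action it defines has finitely many fixed points. It *stratifies* $X$ if, in addition, the decomposition is a stratification.

**Theorem E** (5.5, 5.6).

- *Some admissible cocharacter stratifies $X$ if and only if $P$ is combinatorially equivalent to a product of simplices.*
- *Every admissible cocharacter stratifies $X$ if and only if $P$ is unimodularly equivalent to a product of simplices.*

The proof in [GL] uses three structure theorems. The first classifies simple polytopes whose 2-faces are triangles or quadrilaterals [Wie, YM]. The second identifies smooth combinatorial products of simplices with generalized Bott towers; see [Bat, Dob, CMS] and the recent polytopal treatment [CLL]. The third is an affine analogue of the first [GL, Appendix B]. We use none of them. The product structure can be read off from the edges at the highest vertex of $P$, and a stratifying cocharacter is obtained by sorting the factors by their longest edges.

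Finally, return to a general $X$. Call a stable subvariety $Z$ *rigid* if $[Z]$ is the only positive invariant $\mathbb Q$-cycle in its class in $A_*^{\mathbb G_m}(X)_{\mathbb Q}$. This is the strong form, used in [GL], of a notion due to Buch, Chaput and Perrin [BCP].

**Theorem F** (6.2). *If the decomposition is filterable, then every $\overline{X_p^+}$ is rigid.*

**Theorem G** (6.3). *If the decomposition is a stratification, then every irreducible intersection $\overline{X_p^+}\cap\overline{X_q^-}$ is rigid.*

Both follow from the nonvanishing of a positive cycle at its largest fixed point. In [GL, §8], following [BCP], this is proved by passing to tangent cones, applying a finite map that equalizes the weights, and descending to projective space. Here Lemma 3.1 supplies a positive grading on the variety itself, and we cut by homogeneous functions. The deduction of Theorems F and G from the nonvanishing is that of [GL].

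## 2. Notation

### Varieties

We work over an algebraically closed field $\mathbb K$ of any characteristic. Varieties are integral and separated, and subvarieties are closed. Throughout, $X$ is as in the first sentence of the introduction, and $p,q,r$ denote fixed points. We put

$$Y_p=\overline{X_p^+},\qquad d(p)=\dim X_p^+.$$

A closed stable subset contains both limits of each of its points. In particular, $p\to q$ implies $p\in Y_q$, and

$$Y_q\subseteq\bigcup_{r\in Y_q}X_r^+. \tag{$\star$}$$

We use two classical facts.

- Every point of a normal $\mathbb G_m$-variety has a stable affine open neighbourhood [Sum, Corollary 2].
- In any variety, each irreducible component of the complement of a nonempty affine open set has codimension one [EGA, Corollaire 21.12.7].

A stable affine neighbourhood $U$ of $p$ contains $X_p^\pm$, because its complement is closed and stable. As $U$ contains no complete curve, $X_p^+\cap X_p^-=\{p\}$.

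The coordinate ring of an affine $\mathbb G_m$-variety is graded, $R=\bigoplus_{i\in\mathbb Z} R_i$, where $f\in R_i$ means $f(t\cdot x)=t^if(x)$. We call it *positively graded* if $R_{<0}=0$ and $R_0=\mathbb K$.

### Equivariant Chow groups

These are needed only in Section 6. A cycle is *positive* if it is nonzero with nonnegative coefficients. The group $A_*^{\mathbb G_m}(X)_{\mathbb Q}$ of [EG] is graded by dimension and is a module over $\mathbb Q[\tau]$, the equivariant Chow ring of a point.

Pullback to a fixed point, $\alpha\mapsto\alpha|_p\in\mathbb Q[\tau]$, is $\mathbb Q[\tau]$-linear and factors through restriction to any stable open neighbourhood of $p$. Thus it kills cycles supported away from $p$. By the self-intersection formula, $e_p:=[p]|_p$ is the top equivariant Chern class of $T_pX$. It is nonzero because the weights are.

If $V$ is a stable subvariety of a $\mathbb G_m$-variety $U$ and $f\ne0$ is a function on $V$, homogeneous of degree $w$, then

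$$[\operatorname{div}_V f]=w\tau\,[V]\quad\text{in }A_*^{\mathbb G_m}(U)_{\mathbb Q} \tag{$\star\star$}$$

by [Bri, Theorem 2.1]. This fixes our choice of sign for $\tau$.

### Toric varieties

We use the standard dictionary [Ful]. Let $M$ and $N$ be the character and cocharacter lattices. The lattice polytope $P\subset M_{\mathbb R}$ is full-dimensional and *smooth*: the primitive edge directions at each vertex form a basis of $M$. In particular $P$ is simple, so the faces through a vertex correspond to the subsets of the edges there. The toric variety $X$ is defined by the outer normal fan of $P$.

A cocharacter $v\in N$ is admissible when it is nonconstant on every edge. The fixed points are then the vertices, and we direct each edge so that $v$ increases along it. In a face $Q$, the only vertex with no outgoing edge is the vertex $Q^\uparrow$ that maximizes $v$. Hence every vertex of $Q$ has a directed path to $Q^\uparrow$.

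The affine chart at a vertex $p$ has one coordinate for each neighbour $p'$, namely the primitive character in the direction $p-p'$. Its weight is positive exactly when the edge points to $p$. Thus $X_p^+$ is a coordinate subspace, and $Y_p$ is the toric subvariety of the face $P_p^+$ spanned by the incoming edges at $p$. Note that $(P_p^+)^\uparrow=p$. For a face $Q\ni p$, put

$$d_Q(p)=\dim(Q\cap P_p^+)=\#\{\text{edges of }Q\text{ pointing to }p\}.$$

Then $d_P=d$, and $d_Q(p)=\dim Q$ if and only if $p=Q^\uparrow$.

## 3. The orbit graph

The following lemma is all we need to know about the existence of orbits. For normal varieties, statements of this kind go back to Konarski [Kon], and the description of attracting sets by graded ideals is standard (see [Dri]). We need the statement for arbitrarily singular subvarieties.

**Lemma 3.1.** *Let $W\subseteq X$ be a stable subvariety, and let $p\in W$ be a fixed point with no arrow to a fixed point of $W$. If $U\subseteq X$ is a stable affine open neighbourhood of $p$, then $\mathbb K[W\cap U]$ is positively graded and $W\cap U\subseteq X_p^+$.*

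*Proof.* The hypothesis gives $W\cap X_p^-\subseteq X_p^+\cap X_p^-=\{p\}$. Let $R=\mathbb K[W\cap U]$, and let $\mathfrak m$ be the ideal of $p$. Let $I$ be the ideal generated by the homogeneous elements of $\mathfrak m$ of degree $\ge0$.

Suppose $I$ vanishes at $x$. For every homogeneous $f\in\mathfrak m$, the function $f(t\cdot x)$ is zero or a multiple of a negative power of $t$. So $x\in X_p^-$, and therefore $x=p$. Hence the graded ring $R/I$ is finite-dimensional over $\mathbb K$, and $R_{\le-b}\subseteq I$ for some $b\ge1$.

Let $J$ be the ideal generated by $R_{\le -b}$. A homogeneous $f\in R_{\le-b}$ lies in $I$, so

$$f=\sum g_ih_i,\qquad g_i\in\mathfrak m,\quad \deg g_i\ge0,\quad \deg h_i=\deg f-\deg g_i\le-b .$$

Thus $J=\mathfrak mJ$. Since $R$ is a Noetherian domain, Nakayama's lemma gives $J=0$. The $b$-th power of any element of negative degree lies in $J$, so $R_{<0}=0$.

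Now $R_{>0}$ is an ideal, and its zeros are the finitely many fixed points of $W\cap U$. The quotient $R_0$ is a domain, so $R_0=\mathbb K$. Hence $\mathfrak m=R_{>0}$, and every point of $W\cap U$ tends to $p$ as $t\to0$. ∎

**Corollary 3.2.** *If $\Gamma_X$ is acyclic, then every fixed point of $Y_q$ has a directed path to $q$.*

*Proof.* From the given point, follow arrows between fixed points of $Y_q$ for as long as possible. By acyclicity we stop at some $p$. By Lemma 3.1, $X_p^+$ contains a nonempty open subset of $Y_q$. This meets the dense subset $X_q^+$, so $p=q$. ∎

## 4. Filterability

**Theorem 4.1.** *A total order on the fixed points is filtering if and only if $p<q$ for every arrow $p\to q$. In particular, the decomposition is filterable if and only if $\Gamma_X$ is acyclic.*

*Proof.* Suppose the order is filtering. An arrow $p\to q$ gives $p\in Y_q\subseteq\bigcup_{r\le q}X_r^+$, so $p<q$.

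Conversely, suppose all arrows increase. Then $\Gamma_X$ is acyclic, and Corollary 3.2 shows that every fixed point of $Y_p$ is at most $p$. By $(\star)$, the set $\bigcup_{p\le q}X_p^+$ equals the closed set $\bigcup_{p\le q}Y_p$.

Finally, a finite directed graph is acyclic exactly when some total order makes all its arrows increase. ∎

Reversing the action reverses the arrows, which gives the following.

**Corollary 4.2.** *The negative decomposition is filterable exactly when the positive one is.*

## 5. Stratifications

### 5.1. Generalities

The list of conditions below is that of [GL, Theorem 6.3]. The use of the boundary of an affine cell in the last step also comes from there.

**Theorem 5.1.** *The following conditions are equivalent.*

1. *The decomposition is a stratification.*
2. *$p\in Y_q$ implies $X_p^+\subseteq Y_q$.*
3. *$p\in Y_q$ and $p\ne q$ imply $d(p)<d(q)$.*
4. *$p\to q$ implies $d(p)<d(q)$.*
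5. *$p\to q$ implies $\dim X_p^-+\dim X_q^+>\dim X$.*

*Proof.* The implications (1)⇒(2) and (3)⇒(4) are immediate. For (2)⇒(3), note that $X_p^+$ lies in the proper closed subset $Y_q\setminus X_q^+$ of $Y_q$. Conditions (4) and (5) agree because $\dim X_p^-=\dim X-d(p)$.

(4)⇒(3): Condition (4) makes $\Gamma_X$ acyclic, and $d$ increases along the path given by Corollary 3.2.

(3)⇒(1): We show by induction on $d(q)$ that $Y_q$ is a union of cells. Let $C$ be an irreducible component of $Y_q\setminus X_q^+$. Since $X_q^+$ is affine, $\dim C=d(q)-1$. By $(\star)$, we have $C\subseteq Y_r$ for some fixed point $r\ne q$ of $Y_q$. By (3), $d(r)\le d(q)-1$. Hence $C=Y_r$, which is a union of cells by induction. ∎

Condition (5) reads the same for the reversed action.

**Corollary 5.2.** *The negative decomposition is a stratification exactly when the positive one is.*

### 5.2. The toric case

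In this subsection $X$ is the toric variety of $P$. We first translate Theorem 5.1; compare [GL, §6.2] and [MMW, §2].

**Lemma 5.3.** *Let $v$ be admissible. If $d$ strictly increases along every directed edge of $P$, then $v$ stratifies $X$. Conversely, if $v$ stratifies $X$, then $d_Q$ strictly increases along every directed edge of every face $Q$.*

*Proof.* Every vertex of $P_q^+$ has a directed edge path to $q$. So the first hypothesis implies condition (3) of Theorem 5.1.

For the converse, take an edge of $Q$ directed from $p$ to $q$. Condition (2) gives $P_p^+\subseteq P_q^+$. Also $q\notin P_p^+$, since $p$ maximizes $v$ on that face. Thus $Q\cap P_p^+$ is a proper face of $Q\cap P_q^+$. ∎

The combinatorial type of a polytope is determined by its vertex–facet incidences. Hence $P$ is combinatorially a product of simplices exactly when its facets can be partitioned into *blocks* $S_1,\dots,S_k$ with the following property:

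> Sending a vertex to the set of facets that miss it is a bijection onto the sets $\{F_1,\dots,F_k\}$ with $F_j\in S_j$.

In that case we write the vertex as $(F_1,\dots,F_k)$. The edges join tuples that differ in a single entry. An edge has *type* $j$ if that entry is the $j$-th.

**Lemma 5.4.** *Let $P$ be combinatorially a product of simplices, and let $h$ number each block $S_j$ by $0,\dots,|S_j|-1$. Suppose that an admissible $v$ directs every edge towards the endpoint whose differing entry has the larger number. Then $v$ stratifies $X$.*

*Proof.* Counting incoming edges gives $d(F_1,\dots,F_k)=\sum_jh(F_j)$. This strictly increases along directed edges, so Lemma 5.3 applies. ∎

**Theorem 5.5.** *Some admissible cocharacter stratifies $X$ if and only if $P$ is combinatorially a product of simplices.*

*Proof.* **Only if.** Let $v$ stratify $X$, and put $q=P^\uparrow$. For each facet $F\ni q$, let $q_F$ be the unique neighbour of $q$ outside $F$. Every neighbour of $q$ arises in this way. Exactly one facet through $q_F$ misses $q$; call it $g(F)$. If $G_1,\dots,G_k$ are the facets missing $q$, then the sets

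$$S_j=\{G_j\}\cup g^{-1}(G_j)$$

partition the facets of $P$.

We claim that the facets in $S_j$ have no common point. Let $Q\ni q$ be the intersection of the facets in $g^{-1}(G_j)$, with $Q=P$ if there are none. Suppose that $Q$ meets $G_j$. Since $P$ is simple, $Q\cap G_j$ is a facet of $Q$, so $r=(Q\cap G_j)^\uparrow$ has $d_Q(r)\ge\dim Q-1$. As $r\ne q$, some edge of $Q$ leaves $r$. By Lemma 5.3 its other endpoint has $d_Q=\dim Q$, and is therefore $q$. So $r=q_F$ for some $F$, and $g(F)=G_j$ because $r\in G_j$. But then $q_F\in Q\subseteq F$, a contradiction.

Since $P$ is simple, every vertex is missed by exactly $k$ facets. By the claim, there is one in each block. So every vertex has a tuple $(F_1,\dots,F_k)$, which determines it. Given $F\in S_j\setminus\{F_j\}$, the neighbour of this vertex outside $F$ stays on all the other facets through the vertex. Its tuple is therefore obtained by replacing $F_j$ with $F$. Thus every tuple occurs.

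**If.** For a facet $F$, let $y_F$ be the lattice distance from $F$. This is the affine function that vanishes on $F$, is nonnegative on $P$, and has primitive linear part in $N$. By smoothness, the $y_F$ for the facets through a vertex form a system of lattice coordinates whose axes are the edges at that vertex. Put

$$s_j=\sum_{F\in S_j}y_F,\qquad L_j=\max_P s_j,$$

and index the blocks so that $L_1\le\dots\le L_k$.

Consider an edge of type $j$ and lattice length $\ell$ that changes the entry $F$ to $F'$. Along it, $y_F$ falls from $\ell$ to $0$, $y_{F'}$ rises from $0$ to $\ell$, and the other terms of $s_j$ vanish. So $s_j$ is constant on the edge. Starting from a vertex maximizing $s_j$ and changing its $j$-th entry, we find

$$\max_P y_F=L_j\quad\text{for every }F\in S_j.$$

Now expand $s_i$ in the coordinates at a vertex $o$ where it is smallest:

$$s_i=s_i(o)+\sum_{F\ni o}c_Fy_F,\qquad s_i(o)>0,\quad c_F\in\mathbb Z_{\ge0}. \tag{$\dagger$}$$

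If $c_F\neq0$, then $s_i>y_F$ throughout $P$, so $L_i>\max_P y_F$. Hence only facets from $S_1,\dots,S_{i-1}$ occur in $(\dagger)$.

It follows by induction on $i<j$ that all $y_F$ with $F\in S_i$ are constant along any edge of type $j$. Indeed, their sum $s_i$ is constant by $(\dagger)$ and the induction hypothesis, and all but one of them vanish on the edge.

Choose any numbering $h$ as in Lemma 5.4. For a positive integer $\lambda$, let $v\in N$ be the linear part of

$$\sum_{j=1}^k\lambda^{k-j}\sum_{F\in S_j}h(F)\,y_F .$$

Along the edge considered above, this function changes by a polynomial in $\lambda$ with leading term $\ell\,(h(F')-h(F))\,\lambda^{k-j}$. For large $\lambda$, therefore, $v$ is admissible and Lemma 5.4 applies. ∎

The linear part of $(\dagger)$ is a primitive relation in the sense of Batyrev, and the triangular shape of these relations is known from [Bat, §4]. Weights of rapidly varying size are also used in [GL], where they are chosen along a Bott tower.

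**Theorem 5.6.** *Every admissible cocharacter stratifies $X$ if and only if $P$ is unimodularly equivalent to a product of simplices.*

*Proof.* On a product of simplices, an admissible $v$ totally orders the vertices of each factor, and these orders determine the directions of all edges. So Lemma 5.4 applies.

Conversely, suppose every admissible $v$ stratifies $X$. By Theorem 5.5, $P$ is combinatorially a product of simplices. Let $Q$ be a quadrilateral face, with vertices $p_1,p_2,p_3,p_4$ in cyclic order. For any admissible $v$, the two vertices at which $v$ is not extremal on $Q$ both have $d_Q=1$. By Lemma 5.3 they are not adjacent. Thus the maximum and minimum are opposite, and $v$ has the same sign on $p_2-p_1$ and $p_3-p_4$. Every nonempty open cone in $N_{\mathbb R}$ contains an admissible cocharacter, so these two vectors are parallel. The same holds for the other two sides, and $Q$ is a parallelogram.

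Consequently, the displacement caused by changing one entry of a tuple does not depend on the other entries. Translate a vertex $o$ to the origin. For $F\in S_j$, let $w_F$ be the vertex obtained from $o$ by setting its $j$-th entry equal to $F$. The vertex $(F_1,\dots,F_k)$ is then $\sum_jw_{F_j}$, so

$$P=\Delta_1+\dots+\Delta_k,\qquad \Delta_j=\operatorname{Conv}\{w_F\mid F\in S_j\}.$$

The nonzero $w_F$ are the edge vectors at $o$, so they are positive multiples of the elements of a basis of $M$. In this basis the $\Delta_j$ are simplices in complementary coordinate subspaces, and their sum is their product. ∎

**Remark 5.7.** In [GL, §6.2] the two classes are also described by conditions on 2-faces and by the isomorphism type of $X$. The conditions on 2-faces are recovered by applying Theorem E in dimension two, together with the theorem of [Wie, YM] that a simple polytope with only triangular and quadrilateral 2-faces is combinatorially a product of simplices. For parallelograms one adds the last paragraph above. The varieties in the two classes are the generalized Bott towers [Bat, Corollary 4.4] and the products of projective spaces. These descriptions play no part in our proof of Theorem E.

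## 6. Rigidity

We return to a general $X$ and assume that its decomposition is filterable. Fix a filtering order. For a positive invariant $\mathbb Q$-cycle $\alpha$, let $\operatorname{top}(\alpha)$ be the largest fixed point in its support.

The next statement is [GL, Lemma 8.6]. Our proof uses Brion's method of computing equivariant multiplicities by successive divisors [Bri, §4].

**Lemma 6.1.** *Let $p=\operatorname{top}(\alpha)$. The components of $\alpha$ through $p$ lie in $Y_p$, and $\alpha|_p\ne0$.*

*Proof.* Let $U$ be a stable affine neighbourhood of $p$, and let $W\ni p$ be a component of $\alpha$. Arrows increase by Theorem 4.1, so Lemma 3.1 applies to $W$. In particular $W\subseteq Y_p$. Moreover, every stable subvariety $V$ of $W\cap U$ contains $p$ and has a positively graded coordinate ring. We claim that

$$\tau^{\dim V}[V]=c_V[p]\quad\text{in }A_*^{\mathbb G_m}(U)_{\mathbb Q},\qquad\text{with }c_V>0.$$

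This is clear for $V=\{p\}$. Otherwise, choose a nonzero homogeneous function $f$ on $V$ of degree $w>0$. It vanishes at $p$, so $\operatorname{div}_Vf$ is a positive invariant cycle of dimension $\dim V-1$. By $(\star\star)$ we have $\tau[V]=w^{-1}[\operatorname{div}_Vf]$, and the claim follows by induction on dimension.

Writing $\alpha=\sum a_W[W]$ with all $a_W>0$, we obtain

$$\alpha|_p=e_p\sum_{W\ni p}a_W\,c_{W\cap U}\,\tau^{-\dim W}\ne0. \qquad ∎$$

Two consequences will be used. First, $\operatorname{top}(\alpha)$ depends only on the class of $\alpha$, being the largest $p$ with $\alpha|_p\neq0$. Second, a positive cycle has nonzero class. Since the Chow group is graded, a positive cycle in the class of a subvariety $Z$ is therefore pure of dimension $\dim Z$.

**Theorem 6.2.** *If the decomposition is filterable, then every $Y_q$ is rigid.*

*Proof.* Let $\alpha$ be a positive invariant $\mathbb Q$-cycle in the class of $Y_q$. Then $\operatorname{top}(\alpha)=\operatorname{top}([Y_q])=q$. A component of $\alpha$ through $q$ lies in $Y_q$ and has the same dimension, so it equals $Y_q$. Hence $\alpha=a[Y_q]+\beta$, where $\beta$ has nonnegative coefficients and is supported away from $q$.

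Since $[Y_q]|_q\ne0$, restriction to $q$ gives $a=1$. Then $\beta$ has class zero, so $\beta=0$. ∎

**Theorem 6.3.** *If the decomposition is a stratification and $Z=\overline{X_p^+}\cap\overline{X_q^-}$ is irreducible, then $Z$ is rigid.*

*Proof.* The decomposition is filterable by Theorems 5.1 and 4.1. Let $\alpha$ be a positive invariant $\mathbb Q$-cycle in the class of $Z$. Let $\beta$ be the part of $\alpha$ formed by the components not contained in $Y_p$.

Suppose $\beta\ne0$, and put $r=\operatorname{top}(\beta)$. Some component of $\beta$ lies in $Y_r$, so $Y_r\not\subseteq Y_p$. As the decomposition is a stratification, $r\notin Y_p$. But then

$$\beta|_r=\alpha|_r=[Z]|_r=0,$$

contradicting Lemma 6.1. So $\alpha$ is supported in $Y_p$.

By Corollary 5.2, the same argument applies to the reversed action and shows that $\alpha$ is supported in $\overline{X_q^-}$. Since $\alpha$ is pure of dimension $\dim Z$, it is a multiple of $[Z]$. The class of $Z$ is nonzero, so $\alpha=[Z]$. ∎
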